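# A short proof of the Fröhlich–Gang–Soffer friction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fröhlich, Gang and Soffer showed that a slow tracer particle in an ideal Bose gas comes to rest. We give a short, self-contained proof. Multiplying the equation for the velocity $v$ by $t$ gives
$$t\,v(t)=\frac1\pi\int_0^t\arcsin\sqrt{r/t}\;v(r)\,dr+\text{lower-order terms},$$
and decay follows by comparison with a power of $t$. The proof covers the whole known range of decay exponents and its endpoint, under weaker assumptions on the data. We also show that the original statement needs a non-resonance condition, which its proof uses tacitly. We prove the theorem whenever this condition holds and disprove it whenever the condition fails.

## 1. Introduction

We study the system
$$\dot X_t=\frac{P_t}{M},\qquad \dot P_t=2\kappa\int\nabla W^{X_t}\,\operatorname{Re}\beta_t\,dx,\qquad i\dot\beta_t=-\tfrac12\Delta\beta_t+\kappa W^{X_t}\tag{1}$$
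in $\mathbb R^3$, where $M,\kappa>0$ and $W^X(x)=W(x-X)$. As in [1], the real potential $W$ is smooth, radial and exponentially decaying, and $\int W\neq0$. As usual, its derivatives are understood to decay too, so that $W$ is a Schwartz function. We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\hat W(\xi)=\int e^{-i\xi\cdot x}W\,dx$.

### Known results

The main theorem of Fröhlich, Gang and Soffer [1] is the following statement.

> **(FGS)** There is $\delta_*>0$ such that for every $\delta\in(0,\delta_*)$ there is $\epsilon>0$ with this property. If $|P_0|\le\epsilon$ and $\|\langle x\rangle^3\beta_0\|_2\le\epsilon$, then $P_t=O(t^{-1/2-\delta})$ and $\|\beta_t-2\kappa\Delta^{-1}W^{X_t}\|_\infty\to0$ as $t\to\infty$.

The proof is outlined in [1] and carried out in [2], with the weight $\langle x\rangle^4$. There $\delta_*$ is the root of an equation $\Omega(\delta)=1$, found numerically to be about $0.66$. Egli and Gang [3] extended the method to a fully coupled model; see also the review [4]. I know of no other proof.

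That proof writes two integral equations for $P$ and combines them, using an auxiliary function $K(t)$, so that their leading terms cancel. It then divides by $1-K(t)$ and applies a contraction argument on $[T,\infty)$. It uses a two-term expansion of $K$, a decay estimate for $\dot K$, and Lipschitz estimates for the nonlinear terms.

### Results

For $\gamma<3/2$ put
$$\lambda(\gamma)=\frac1\pi\int_0^1u^{-\gamma}\arcsin\sqrt u\,du .$$
This function is continuous and strictly increasing. Since $\sqrt u<\arcsin\sqrt u<\frac\pi2\sqrt u$ on $(0,1)$, we have $\lambda(1)<1$ and $\lambda(6/5)>10/(3\pi)>1$. So there is a unique
$$\gamma_*\in(1,6/5)\quad\text{with}\quad\lambda(\gamma_*)=1 .$$
The appendix checks that $\gamma_*-\frac12$ is exactly the number $\delta_*\approx0.66$ of [2].

Next put $V=W*W$ and $Z=4\kappa^2/(3M)$, and define
$$\Phi(\zeta)=\frac Z{2\pi}\int V(x)\,\frac{e^{-\zeta|x|}\sin(\zeta|x|)}{|x|}\,dx,\qquad D(z)=z+\Phi(\sqrt z)\quad(\operatorname{Re}z\ge0).$$
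A *resonance* is a real number $\omega\ne0$ with $D(i\omega)=0$.

**Theorem 1.** *Suppose there is no resonance. There is $\epsilon>0$, depending only on $W,M,\kappa$, with the following property. If $X_0\in\mathbb R^3$, $\beta_0\in L^2$, $\langle x\rangle\beta_0\in L^1$ and $|P_0|+\|\beta_0\|_1\le\epsilon$, then*
$$|P_t|\le C\langle t\rangle^{-\gamma_*}\quad(t\ge0),\qquad \lim_{t\to\infty}\|\beta_t-2\kappa\Delta^{-1}W^{X_t}\|_\infty=0 .$$

By Cauchy–Schwarz, $\|\langle x\rangle\beta_0\|_1\le C\|\langle x\rangle^3\beta_0\|_2$. So Theorem 1 gives (FGS) for all $\delta\le\gamma_*-\frac12$, with $\epsilon$ independent of $\delta$ and $X_0$. Since $\gamma_*>1$, the position $X_t$ converges.

The non-resonance hypothesis is not stated in [1], but the expansion of $K$ used in [1, 2] implies it; see (17). It cannot be removed.

**Theorem 2.** *If there is a resonance, then (FGS) is false. For all $\delta,\epsilon>0$ and every $X_0$, there are data with $|P_0|\le\epsilon$ and $\|\langle x\rangle^3\beta_0\|_2\le\epsilon$ for which $t^{1/2+\delta}|P_t|$ is unbounded.*

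**Proposition 3.** *There is no resonance if $\hat W$ has no real zero. For any fixed $W$, each bounded interval contains only finitely many values of $Z$ for which there is a resonance. Resonances do occur for some $W$ and $Z$.*

Thus Theorem 1 proves (FGS) in every case in which it is true.

### What is new

The reduction to a memory equation and the function $K$ come from [1, 2]. The new step is Lemma 5, which commutes that equation with multiplication by $t$, in the spirit of the vector-field method for dispersive equations. After this step we may take absolute values. We need only the leading term of $K$, no estimate on $\dot K$, no contraction argument for the decay, and no numerics.

The endpoint exponent, smallness in $L^1$ alone, and Theorem 2 are also new. The sufficient condition $\hat W\neq0$ is the familiar Wiener condition of particle–field theory; see for example [5].

Sections 2–5 contain the complete proof of Theorem 1. Section 6 treats resonances and is not used in that proof.

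## 2. The equation for the velocity

The coupling terms in (1) are Lipschitz on bounded subsets of $\mathbb R^6\times L^2$. Moreover $\|\beta_t\|_2\le\|\beta_0\|_2+\kappa|t|\|W\|_2$ and $|\dot P_t|\le C\|\beta_t\|_2$. So Picard iteration gives a unique mild solution for all $t\in\mathbb R$, depending continuously on the data. It satisfies
$$\beta_t=e^{it\Delta/2}\beta_0-i\kappa\int_0^te^{i(t-s)\Delta/2}W^{X_s}\,ds.\tag{2}$$

We use two standard formulas. The operator $e^{it\Delta/2}$ is convolution with $(2\pi it)^{-3/2}e^{i|x|^2/2t}$. For $z>0$,
$$\int_0^\infty e^{-zt}e^{it\Delta/2}\,dt=-2i(-\Delta-2iz)^{-1}\quad\text{is convolution with}\quad\frac{-i\,e^{-(1-i)\sqrt z|x|}}{2\pi|x|}.\tag{3}$$
Recall also that $\|e^{it\Delta/2}u\|_\infty\le C_u\langle t\rangle^{-3/2}$ for every Schwartz function $u$.

Put $v=P/M$, $U(t,\cdot)=e^{it\Delta/2}V$ and $\psi(t,\cdot)=e^{it\Delta/2}(W*\beta_0)$. The force in (1) equals $-2\kappa\operatorname{Re}\nabla(W*\beta_t)(X_t)$. Hence (2) gives
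$$\dot v(t)=-\frac{2\kappa}M\operatorname{Re}\nabla\psi(t,X_t)-\frac{2\kappa^2}M\int_0^t\operatorname{Im}\nabla U(t-s,X_t-X_s)\,ds.\tag{4}$$

**Dispersive bounds.** For $j\ge1$ and any fixed $b$,
$$|\nabla\psi(t,x)|\le C\|\beta_0\|_1\langle t\rangle^{-3/2},\qquad|\nabla^j\psi(t,x)|\le C_j\|\langle\cdot\rangle\beta_0\|_1\,\langle x\rangle\,t^{-5/2},\tag{5}$$
$$|\nabla^jU(t,x)|\le C_{j,b}\langle t\rangle^{-(3+j)/2}\qquad\text{if }|x|\le b\sqrt t.\tag{6}$$
For the first bound in (5), write $\nabla\psi=(e^{it\Delta/2}\nabla W)*\beta_0$. For the second, put $j-1$ derivatives on $W$ and one on the kernel, where it produces a factor $i(x-y)/t$. The bound (6) is clear for $t\le1$. For $t\ge1$ it holds because the $j$-th derivatives of $e^{i|x-y|^2/2t}$ are $O(t^{-j/2}\langle y\rangle^j)$ when $|x|\le b\sqrt t$.

**The linear part.** Define
$$f(t)=Z\operatorname{Re}U(t,0),\qquad a=\frac Z{2\pi}\Big(\int W\Big)^2>0 .$$
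The function $f$ is smooth and bounded. Since $e^{i|y|^2/2t}=1+O(|y|^2/t)$,
$$f(t)=-\frac a{2\sqrt\pi}\,t^{-3/2}+O(t^{-5/2}).\tag{7}$$

The function $U$ is radial and $\partial_tU=\frac i2\Delta U$. So $\nabla U$ is odd in $x$, and the Hessian of $\operatorname{Im}U$ at $x=0$ is $-\frac23\partial_t\operatorname{Re}U(t,0)$ times the identity. Taylor's formula and (6) with $j=4$ give
$$-\frac{2\kappa^2}M\operatorname{Im}\nabla U(t,x)=f'(t)x+R(t,x),\qquad|R(t,x)|\le C_b\langle t\rangle^{-7/2}|x|^3\quad\text{if }|x|\le b\sqrt t.\tag{8}$$

Write $(f\star v)(t)=\int_0^tf(t-s)v(s)\,ds$ and $Y(t)=\int_0^tv$. By Fubini's theorem, $\int_0^tf'(t-s)(X_t-X_s)\,ds=fY-f\star v$. So (4) becomes
$$\dot v+f\star v=fY+F,\tag{9}$$
where $F=F_0+N$ and
$$F_0(t)=-\frac{2\kappa}M\operatorname{Re}\nabla\psi(t,X_t),\qquad N(t)=\int_0^tR(t-s,X_t-X_s)\,ds .$$

## 3. The function $K$

Let $K$ solve $\dot K+f\star K=0$ with $K(0)=1$. Since $f$ is bounded, $K$ exists, is unique, and grows at most exponentially. Duhamel's formula reads
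$$\dot u+f\star u=g\quad\Longrightarrow\quad u=K\,u(0)+K\star g.\tag{10}$$
In Sections 3–5 we assume that there is no resonance.

**Lemma 4.** *For all $t>0$,*
$$\Big|K(t)-\frac1{a\sqrt{\pi t}}\Big|\le Ct^{-3/4}.$$
*In particular $|K(t)|\le C\langle t\rangle^{-1/2}$.*

*Proof.* Let $\Sigma=\{\zeta:|\operatorname{Im}\zeta|\le\operatorname{Re}\zeta\}$, the image of the closed right half-plane under $z\mapsto\sqrt z$. For $r\ge0$, both $|e^{-\zeta r}\sin\zeta r|$ and $|e^{-\zeta r}\cos\zeta r|$ are at most $e^{(|\operatorname{Im}\zeta|-\operatorname{Re}\zeta)r}$. Since $V$ decays exponentially, $\Phi$ is holomorphic near $\Sigma$, and $\Phi,\Phi'$ are bounded on $\Sigma$. Also $\Phi(0)=0$ and $\Phi'(0)=a$.

By (3) and analytic continuation, the Laplace transform of $f$ is $\Phi(\sqrt z)$. So the Laplace transform of $K$ is $1/D(z)$ for large $\operatorname{Re}z$. On the other hand, $f(t)=Z(2\pi)^{-3}\int\hat W(\xi)^2\cos(t|\xi|^2/2)\,d\xi$. Hence, for $\operatorname{Re}z>0$,
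$$D(z)=z+\frac Z{(2\pi)^3}\int\frac{z\,\hat W(\xi)^2}{z^2+|\xi|^4/4}\,d\xi,\qquad\text{and so}\qquad\operatorname{Re}D(z)\ge\operatorname{Re}z.\tag{11}$$
As there is no resonance, the only zero of $\zeta^2+\Phi(\zeta)$ in $\Sigma$ is the simple zero at $0$. Therefore
$$\rho(\zeta)=\frac1{\zeta^2+\Phi(\zeta)}-\frac1{a\zeta}$$
is holomorphic near $\Sigma$, and $|\rho'(\zeta)|\le C\langle\zeta\rangle^{-2}$ on $\Sigma$.

Put $K_1(t)=K(t)-1/(a\sqrt{\pi t})$. Its Laplace transform is $\rho(\sqrt z)$, so that of $tK_1(t)$ is $-\rho'(\sqrt z)/(2\sqrt z)$. This function is holomorphic for $\operatorname{Re}z>0$ and is bounded there by $C|z|^{-1/2}\langle z\rangle^{-1}$. By Cauchy's theorem we may invert it along any line $\operatorname{Re}z=\sigma>0$, which gives
$$|tK_1(t)|\le Ce^{\sigma t}\int_{\mathbb R}|\omega|^{-1/2}\langle\omega\rangle^{-1}\,d\omega .$$
Letting $\sigma\downarrow0$ gives $|K_1(t)|\le C/t$. For $t\le1$ we also have $|K_1(t)|\le Ct^{-1/2}$. ∎

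## 4. The linear estimate

In this section $F$ is any continuous function, and $v$ solves (9) on an interval $[0,S]$. Constants do not depend on $S$. Define
$$\mathcal Au(t)=\frac1{\pi t}\int_0^t\arcsin\sqrt{r/t}\;u(r)\,dr,\qquad\mathcal Eu(t)=\frac1t\int_0^t(t-r)^{-1/4}u(r)\,dr .$$
Both operators preserve positivity, and $\mathcal A\,t^{-\gamma}=\lambda(\gamma)t^{-\gamma}$.

**Lemma 5.** *For $0<t\le S$,*
$$|v(t)-\mathcal Av(t)|\le C\,\mathcal E|v|(t)+\frac Ct\int_0^t(t-s)^{-1/2}\,s|F(s)|\,ds .$$

*Proof.* Put $Q(t)=tv(t)$ and $q(t)=tf(t)$. Multiply (9) by $t$ and use $t(f\star v)=f\star Q+q\star v$. This gives
$$\dot Q+f\star Q=v+qY-q\star v+tF,\qquad Q(0)=0 .$$
Apply (10) and Fubini's theorem. With $m(t,r)=\int_r^tK(t-s)q(s)\,ds$, we obtain the exact identity
$$t\,v(t)=\int_0^t\big[K(t-r)+m(t,r)-m(t-r,0)\big]v(r)\,dr+\int_0^tK(t-s)\,sF(s)\,ds.\tag{12}$$

By (7) and the boundedness of $f$, we have $q(s)=-\frac a{2\sqrt\pi}s^{-1/2}+O(s^{-3/4})$ for all $s>0$. Together with Lemma 4, this gives
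$$K(t-s)q(s)=-\frac1{2\pi\sqrt{s(t-s)}}+O\big((t-s)^{-3/4}s^{-1/2}+(t-s)^{-1/2}s^{-3/4}\big).$$
Integrating over $[r,t]$, we get, uniformly for $0\le r\le t$,
$$m(t,r)=-\frac12+\frac1\pi\arcsin\sqrt{r/t}+O(t^{-1/4}).$$
So the bracket in (12) equals $\frac1\pi\arcsin\sqrt{r/t}+O((t-r)^{-1/4})$. ∎

**Lemma 6.** *Let $(\gamma,p)$ be either $(\frac34,\frac32)$ or $(\gamma_*,\frac74)$, and let $\mu>0$. If $|v(0)|\le\mu$ and $|F(t)|\le\mu\langle t\rangle^{-p}$ on $[0,S]$, then $|v(t)|\le C\mu\langle t\rangle^{-\gamma}$ on $[0,S]$.*

*Proof.* By Lemma 5 there is a constant $C_0$ such that
$$|v|\le\mathcal A|v|+C_0\,\mathcal E|v|+C_0\,\mu\,t^{1/2-p}.\tag{13}$$
Fix a positive continuous function $\phi$ on $[0,\infty)$ which, for $t\ge2$, is given in the two cases by
$$\phi(t)=t^{-3/4},\qquad\text{respectively}\qquad\phi(t)=t^{-\gamma_*}-t^{-6/5}.$$
Since $\arcsin\sqrt{r/t}\le\frac\pi2\sqrt{r/t}$, using these formulas on $(0,2)$ as well would change $\mathcal A\phi$ only by $O(t^{-3/2})$. So, up to an error $O(t^{-3/2})$, the difference $\phi-\mathcal A\phi$ equals
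$$\big(1-\lambda(\tfrac34)\big)t^{-3/4},\qquad\text{respectively}\qquad\big(\lambda(\tfrac65)-1\big)t^{-6/5}.$$
Both coefficients are positive.

The terms $\mathcal E\phi$ and $t^{1/2-p}$ are of lower order. They are $O(t^{-1})$ in the first case. They are $O(t^{-5/4})$ in the second, as one sees by splitting the integral at $t/2$ and using $\gamma_*>1$. Hence there is $T$ such that
$$\mathcal A\phi+C_0\,\mathcal E\phi+C_0\,t^{1/2-p}<\phi\qquad\text{for }t\ge T.\tag{14}$$

Equation (9) gives $|\dot v|\le2\|f\|_\infty\int_0^t|v|+\mu$. By Gronwall's inequality there is a constant $L\ge1$ with $|v|<L\mu\phi$ for $t\le\min(T,S)$. If there were a first time $t>T$ with $|v(t)|=L\mu\phi(t)$, then (13) and (14) would give $|v(t)|<L\mu\phi(t)$. So $|v|<L\mu\phi$ on $[0,S]$. ∎

## 5. Proof of Theorem 1

Suppose that $|v(r)|\le\eta\langle r\rangle^{-\gamma}$ on $[0,t]$, where $0<\gamma<1$. For $0\le s\le t$ and $0\le u\le1$ we have $\langle s+u(t-s)\rangle\ge u\langle t\rangle$. Integrating in $u$ gives
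$$|X_t-X_s|\le\frac\eta{1-\gamma}\,(t-s)\langle t\rangle^{-\gamma}.\tag{15}$$

**Step 1: decay.** Let $\eta=\eta(S)=\max_{0\le t\le S}\langle t\rangle^{3/4}|v(t)|$, and suppose $\eta\le1$. By (15), $|X_t-X_s|\le4\sqrt{t-s}$ for $s\le t\le S$. So (8) applies, and with (15) it gives
$$|N(t)|\le C\eta^3\langle t\rangle^{-9/4}\int_0^t\langle\tau\rangle^{-7/2}\tau^3\,d\tau\le C\eta^3\langle t\rangle^{-7/4}.\tag{16}$$
By (5), $|F_0(t)|\le C\epsilon\langle t\rangle^{-3/2}$. The first case of Lemma 6 now shows that
$$\eta(S)\le C_1\big(\epsilon+\eta(S)^3\big)\qquad\text{whenever }\eta(S)\le1,$$
where $C_1\ge1/M$ depends only on $W,M,\kappa$. For small $\epsilon$ this excludes the value $\eta(S)=2C_1\epsilon$. Since $\eta$ is continuous and $\eta(0)\le C_1\epsilon$, we conclude that $\eta(S)<2C_1\epsilon\le1$ for all $S$.

**Step 2: the full rate.** Now (16) holds for all $t$, and $X_t=O(t^{1/4})$. The second bound in (5) gives $F_0(t)=O(t^{-9/4})$. Thus $|F(t)|\le C\langle t\rangle^{-7/4}$, where $C$ now also depends on $X_0$ and $\|\langle x\rangle\beta_0\|_1$. The second case of Lemma 6 gives $|v(t)|\le C\langle t\rangle^{-\gamma_*}$.

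**Step 3: the field.** Put $G_\tau=e^{i\tau\Delta/2}W$, so that $\|G_\tau\|_\infty+\|\nabla G_\tau\|_\infty\le C\langle\tau\rangle^{-3/2}$. Letting $z\downarrow0$ in (3) gives $2\Delta^{-1}W=-i\int_0^\infty G_\tau\,d\tau$. Comparing with (2),
$$\|\beta_t-2\kappa\Delta^{-1}W^{X_t}\|_\infty\le Ct^{-3/2}\|\beta_0\|_1+\kappa\int_t^\infty\|G_\tau\|_\infty\,d\tau+\kappa\int_0^t\|\nabla G_\tau\|_\infty|X_t-X_{t-\tau}|\,d\tau .$$
By (15), $|X_t-X_{t-\tau}|\le4\tau\langle t\rangle^{-3/4}$. So the right side is $O(t^{-1/4})$. This proves Theorem 1. ∎

Steps 1 and 3 alone already give (FGS) with $\delta_*=1/4$.

## 6. Resonances

### Proof of Proposition 3

Let $k>0$ and $\zeta=\sqrt{ik^2/2}=(1+i)k/2$. Then $e^{-\zeta r}\sin\zeta r=(e^{-kr}-e^{-ikr})/2i$, whose real part is $\frac12\sin kr$. Writing $\hat W(k)$ for the value of $\hat W$ on the sphere $|\xi|=k$, we get
$$\operatorname{Re}D(\pm ik^2/2)=\frac{Zk}{4\pi}\hat W(k)^2 .$$
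So a resonance $\omega$ requires $\hat W(\sqrt{2|\omega|})=0$. This proves the first claim.

Now fix $W$. The function $\Phi/Z$ is independent of $Z$ and bounded on $\Sigma$. So a resonance satisfies $|\omega|\le CZ$, and each $\omega\neq0$ is a resonance for at most one $Z$. The real-analytic function $\hat W(k)$ has finitely many zeros in any bounded interval. This proves the second claim.

Finally, take $\hat W(\xi)=(|\xi|^2-k^2)e^{-|\xi|^2}$. This $W$ satisfies all our assumptions. By (11) and dominated convergence,
$$D(ik^2/2)=\frac{ik^2}2\Big(1+\frac{4Z}{(2\pi)^3}\int\frac{|\xi|^2-k^2}{|\xi|^2+k^2}\,e^{-2|\xi|^2}d\xi\Big).$$
For large $k$ the integral is negative, so the right side vanishes for some $Z>0$. ∎

### Proof of Theorem 2

The idea is that a small kick at a late time excites an undamped oscillation.

**The function $K$.** The function $\zeta^2+\Phi(\zeta)$ is holomorphic near $\Sigma$ and nonzero for large $\zeta\in\Sigma$. So there are finitely many resonances. Each gives a simple zero of $D$, because $|D(\sigma+i\omega)|\ge\sigma$ by (11). In the proof of Lemma 4, subtract from $\rho$ the term $1/\big(D'(i\omega)(\zeta^2-i\omega)\big)$ for each resonance $\omega$. The same proof then gives
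$$K(t)=K_o(t)+\frac1{a\sqrt{\pi t}}+O(t^{-3/4}),\qquad K_o(t)=\sum_{\omega}\frac{e^{i\omega t}}{D'(i\omega)}.\tag{17}$$
In particular, $K$ is bounded but does not tend to $0$.

**Reduction.** We may assume $\delta\le\frac14$. In the Banach space $\mathcal X=\mathbb R^6\times\{\beta:\langle x\rangle^3\beta\in L^2\}$, let $E_n$ be the set of data for which
$$|v(t)|\le n\langle t\rangle^{-1/2-\delta}\qquad\text{for all }t\ge0.$$
By continuous dependence, $E_n$ is closed. We shall show that its interior is empty. By Baire's theorem there are then data outside $\bigcup_nE_n$ arbitrarily close to $(X_0,0,0)$. A small translation moves their initial position to $X_0$, and the theorem follows.

Suppose that $(X,v,\beta)$ starts at an interior point of $E_n$. Fix $T\ge1$. Let $(\tilde X,\tilde v,\tilde\beta)$ be the solution whose state at time $T$ is $(X_T,v(T)+h,\beta_T)$. As $h\to0$, we have $(\tilde X,\tilde v)\to(X,v)$ uniformly on $[0,T]$. By (2),
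$$\tilde\beta_0-\beta_0=i\kappa\int_0^Te^{-is\Delta/2}\big(W^{\tilde X_s}-W^{X_s}\big)\,ds,$$
which tends to $0$ in the Schwartz space. So we can fix $h\ne0$ such that the new solution also starts in $E_n$.

Now redefine $(\tilde X,\tilde v)$ to equal $(X,v)$ on $[0,T)$. Since $\tilde\beta_T=\beta_T$, this spliced path satisfies (2), and hence (9), for $t>T$ with the original $\beta_0$. Put $w=\tilde v-v$, $y=\tilde X-X$ and $\|w\|=\sup_t|w(t)|<\infty$. Then $|y(t)|\le t\|w\|$, and for $t\ge T$,
$$\dot w(t)+\int_T^tf(t-s)w(s)\,ds=g(t),\qquad g=fy+\tilde F-F,\qquad w(T)=h,\quad g(T)=0.\tag{18}$$

**Bounds on $g$.** We claim that for $t\ge T$, with constants independent of $T$ and $h$,
$$|g(t)|\le\Big(\frac a{2\sqrt\pi}+Ct^{-\delta}\Big)t^{-1/2}\|w\|,\qquad|\dot g(t)|\le Ct^{-1-\delta}\|w\|.\tag{19}$$
We treat the three parts of $g$ in turn.

The term $fy$ satisfies (19) by (7) and the bound $f'(t)=O(t^{-5/2})$, which follows from (6).

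On the segment from $X_t$ to $\tilde X_t$ we have $\langle x\rangle\le Ct^{1/2-\delta}$. So (5) gives $|\nabla^j\psi|\le C_jt^{-2-\delta}$ there, for $j\ge1$. Since $\partial_t\psi=\frac i2\Delta\psi$, both $\tilde F_0-F_0$ and its derivative are bounded by $Ct^{-1-\delta}\|w\|$.

For the nonlinear term, put $\tau=t-s$. By (15), the vectors $X_t-X_s$ and $\tilde X_t-\tilde X_s$ are $O(\tau t^{-1/2-\delta})$. They differ by at most $\tau\|w\|$. Both $R$ and $\partial_\tau R$ vanish to third order at $x=0$. So (6), with $j=4$ and $j=6$, gives for $|x|\le b\sqrt\tau$
$$|\nabla R|\le C\langle\tau\rangle^{-7/2}|x|^2,\qquad|\nabla^2R|\le C\langle\tau\rangle^{-7/2}|x|,\qquad|\nabla\partial_\tau R|\le C\langle\tau\rangle^{-9/2}|x|^2 .$$
Also $\dot N(t)=\int_0^t(\partial_\tau R+v(t)\cdot\nabla R)(t-s,X_t-X_s)\,ds$. The mean value theorem now gives
$$|\tilde N-N|\le Ct^{-1-2\delta}\|w\|\int_0^t\langle\tau\rangle^{-1/2}d\tau,\qquad\Big|\frac d{dt}(\tilde N-N)\Big|\le Ct^{-1-2\delta}\|w\|\int_0^t\langle\tau\rangle^{-3/2}d\tau .$$
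This proves (19).

**The contradiction.** By (10),
$$w(t)=K(t-T)h+\int_T^tK(t-s)g(s)\,ds .$$
Split $K$ in the integral as in (17). Since $K_o$ has a bounded primitive and $g(T)=0$, integration by parts bounds its contribution by $C\int_T^\infty|\dot g|\le CT^{-\delta}\|w\|$. By (19) and the identity $\frac1{2\pi}\int_0^t(s(t-s))^{-1/2}ds=\frac12$, the rest contributes at most $(\frac12+CT^{-\delta})\|w\|$. Hence
$$\|w\|\le C|h|+\big(\tfrac12+CT^{-\delta}\big)\|w\|.\tag{20}$$

Next take the Laplace transform $\mathcal L$ of (18) in the variable $t-T$:
$$D(z)\,\mathcal Lw(z)=h+z^{-1}\mathcal L\dot g(z).$$
Let $z=\sigma+i\omega$, where $\omega$ is a resonance, and let $\sigma\downarrow0$. Then $D(z)=O(\sigma)$, while $\mathcal Lw(z)=o(1/\sigma)$ because $w(t)\to0$. So the left side tends to $0$, and
$$|h|\le|\omega|^{-1}\int_T^\infty|\dot g|\le CT^{-\delta}\|w\| .$$
For large $T$, this and (20) force $w=0$. That contradicts $w(T)=h\ne0$. ∎

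## Appendix. The exponent agrees with that of [2]

This computation is used only for the comparison with earlier work. In [2, 3], $\delta_*$ is the root of $\Omega(\delta)=1$, where $\Omega$ is the strictly increasing function
$$\Omega(\delta)=\frac1\pi\int_0^1\frac{(1-r)^{-1/2}-1}{r}\Big[\frac{r^{-1/2}-r^{-\delta}}{1-2\delta}+r^{1/2-\delta}\Big]dr .$$
Put $B(p)=\sqrt\pi\,\Gamma(p)/\Gamma(p+\frac12)$. By analytic continuation of the Beta integral,
$$\int_0^1\big((1-r)^{-1/2}-1\big)r^{p-1}dr=B(p)-\frac1p\qquad(p>-1,\ p\ne0).$$
Since $B(-\frac12)=0$, for $\frac12<\delta<1$ this gives
$$\pi\Omega(\delta)=B(\tfrac12-\delta)-\frac{B(-\delta)+1/\delta}{1-2\delta}.$$

Integration by parts gives $\pi\lambda(\frac12+\delta)=(\pi-B(1-\delta))/(1-2\delta)$. So at $\delta=\gamma_*-\frac12$ we have $B(1-\delta)=2\pi\delta$, and therefore $B(-\delta)=-\pi(1-2\delta)$. The identity $B(p)B(p+\frac12)=\pi/p$ then gives $B(\frac12-\delta)=1/(\delta(1-2\delta))$. Substituting, we find $\Omega(\delta)=1$. Thus $\gamma_*=\frac12+\delta_*$.
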